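# Quantum Criticality of the 1D Attractive Fermi Gas beyond Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quantum critical equation of state of the one-dimensional attractive Fermi gas when a small mass imbalance $\eta$ breaks integrability. Near the point where the four zero-temperature phases meet, the pressure is $T^{3/2}$ times a function of two scaled chemical potentials and of $\eta/\sqrt T$. This function is the pressure of atoms and dimers with a contact coupling that we find exactly. The known free mixture of masses $m$ and $2m$ is its section $\eta=0$, and it is unstable: mass imbalance is a relevant perturbation. The result holds in the thermodynamic limit and at any degeneracy. The Bethe ansatz enters only through one upper bound on the equal-mass pressure.

## I. Introduction

The one-dimensional (1D) spin-1/2 Fermi gas with contact attraction is solvable by Bethe ansatz [1]. At $T=0$ it has a vacuum (V), a paired (P), a fully polarized (F) and a partially polarized (PP) phase, which meet at one multicritical point [2]. The strong-coupling regime is the neighbourhood of this point. There Guan and Ho [3] expanded the thermodynamic Bethe ansatz (TBA). They found that the critical pressure is that of two free Fermi gases, atoms of mass $m$ and dimers of mass $2m$.

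Their analysis has been extended to traps, to $SU(w)$ gases and to Hubbard chains, in the last case also at arbitrary coupling [4]. All this work uses integrability, so it cannot tell whether the free mixture is the generic critical theory. Few-body physics suggests that it is not. Kartavtsev, Malykh and Sofianos [5] showed that the atom–dimer scattering length diverges exactly at equal masses, and that a trimer binds when the majority is heavier. Other departures from the integrable model also change atom–dimer scattering [6]. Many-body studies of unequal masses have concentrated on ground states [7]. The rigorous results on dilute non-integrable 1D gases that we know of concern ground-state energies for repulsive potentials [8].

Here we treat unequal masses at positive temperature. **(I)** We construct positive threshold states of the equal-mass gas for all particle numbers. **(II)** We prove a stability bound for unequal masses that is uniform in the particle number. **(III)** We obtain the critical pressure as a function of three scaling variables, which contains the critical pressure of Ref. [3] as a special case. **(IV)** We give explicit formulas for the departure from the free mixture and for its signature in density profiles.

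## II. Model and exact $T=0$ threshold states

We set $\hbar=2m=k_B=1$, where $m$ is twice the reduced mass, and measure lengths in units of the dimer size. For $N$ up spins at $x_i$ and $M$ down spins at $y_j$,

$$
H_\eta=-(1+\eta)\Delta_x-(1-\eta)\Delta_y-4\sum_{i,j}\delta(x_i-y_j),\qquad
\eta=\frac{m_\downarrow-m_\uparrow}{m_\downarrow+m_\uparrow}. \tag{1}
$$

We take $|\eta|\le1/4$. The dimer is $e^{-|x-y|}$, with binding energy $\varepsilon_b=2$ for every $\eta$. Put $n=N+M$ and

$$
K_\eta=H_\eta+2M=K+\eta W,\qquad W=-\Delta_x+\Delta_y .
$$

With $\nu_u=\mu_\uparrow$ and $\nu_b=\mu_\uparrow+\mu_\downarrow+2$, the grand canonical Hamiltonian is

$$
G=K_\eta-\nu_u(N-M)-\nu_bM .
$$

The multicritical point is $\nu_u=\nu_b=0$.

Antisymmetry lets us work in the chamber $x_1<\dots<x_N$, $y_1<\dots<y_M$, with real wave functions that vanish on its boundary. Boxes have hard walls. We write $A(\psi)=\langle\psi|A|\psi\rangle$, or $\langle A\rangle$ for a multiplication operator. The letters $c,C$ denote positive constants.

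We often use the IMS localization formula [9]. If $\sum_\alpha\chi_\alpha^2=1$, then

$$
K_\eta(\psi)=\sum_\alpha K_\eta(\chi_\alpha\psi)-\sum_\alpha\big\langle(1+\eta)|\nabla_x\chi_\alpha|^2+(1-\eta)|\nabla_y\chi_\alpha|^2\big\rangle . \tag{2}
$$

For $N\ge M$ define $\Psi_{N,0}=\prod_{i<j}(x_j-x_i)$ and

$$
\Psi_{N,M}(x,y)=\int dx'\,dy'\;e^{-S}\,\Psi_{N-1,M-1}(x',y'), \tag{3}
$$

integrated over $x_i<x_i'<x_{i+1}$ and $y_j<y_j'<y_{j+1}$. To define $S$, let

$$
\sigma_\uparrow(s)=\sum_i\operatorname{sgn}(s-x_i)-\sum_i\operatorname{sgn}(s-x_i'),
$$

and define $\sigma_\downarrow$ likewise from $y,y'$. By interlacing, both take only the values $\pm1$. Then $S$ is the length of the set where $\sigma_\uparrow\ne\sigma_\downarrow$. This construction is modelled on the interlacing integrals for stationary non-crossing polymers [10].

**Lemma 1.** *$\Psi_{N,M}$ is positive in the chamber, vanishes on its boundary, and solves $K\Psi_{N,M}=0$.*

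*Proof.* The first two properties follow from (3) by induction. Give unprimed points the charge $e=+1$ and primed points the charge $e=-1$. Then

$$
S=\tfrac12\int(1-\sigma_\uparrow\sigma_\downarrow)\,ds=\sum_{k,l}e_ke_l\,|p_k-p_l|,
$$

where $p_k$ runs over $x,x'$ and $p_l$ over $y,y'$. Since $\partial_kS=e_k\sigma_\downarrow(p_k)=\pm1$,

$$
\partial_k^2e^{-S}=\Big[1-2e_k\sum_le_l\,\delta(p_k-p_l)\Big]e^{-S},
$$

and similarly for $\partial_l^2$. Multiplying by the charges and summing gives

$$
(\Delta_{x,y}-\Delta_{x',y'})e^{-S}=\Big[2-4\sum\delta(x_i-y_j)+4\sum\delta(x_i'-y_j')\Big]e^{-S}.
$$

This says that $K$ has the same action on $e^{-S}$ in the unprimed and in the primed variables.

Now apply $K$ to (3) and use Green's identity in the primed variables. The terms from a face $x'=x$ of the integration region combine into a multiple of $(\partial_x+\partial_{x'})e^{-S}$. This vanishes because the two charges are opposite. The terms from an edge $x_{i-1}'=x_i'=x_i$ vanish together with $\Psi_{N-1,M-1}$. The same holds for $y$, and induction completes the proof. ∎

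It follows that

$$
K(\psi)=\int\Psi_{N,M}^2\,\big|\nabla(\psi/\Psi_{N,M})\big|^2\ge0 . \tag{4}
$$

For $M>N$, exchanging the species gives $K\ge2(M-N)$. Rescaling lengths, we get $-\Delta-4\lambda\sum\delta(x_i-y_j)+2\lambda^2M\ge0$ for every $\lambda>0$. The case $\lambda=2$ reads

$$
-\Delta\le2K+4M . \tag{5}
$$

For three particles, put $p=(x_2-x_1)/2$ and $q=y-(x_1+x_2)/2$. Equation (3) reproduces the threshold state of Ref. [5]:

$$
\Psi_{2,1}=\begin{cases}2e^{-p}(\cosh q-e^{-p}),&|q|<p,\\ 2e^{-|q|}\sinh p,&|q|>p.\end{cases} \tag{6}
$$

On this state the mass imbalance acts as a potential. The cusp terms cancel between $\Delta_x$ and $\Delta_y$, leaving

$$
W\Psi_{2,1}=U\Psi_{2,1},\qquad U=\frac{2\,\theta(p-|q|)}{e^p\cosh q-1}\ge0 .
$$

With $s=y-x_1$ and $s'=x_2-y$, its integral at fixed centre of mass is

$$
\int U\Psi_{2,1}^2=4\int_0^\infty\!\!\int_0^\infty e^{-s-s'}\big(e^{-s}+e^{-s'}-2e^{-s-s'}\big)\,ds\,ds'=2 . \tag{7}
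$$

This fixes the atom–dimer coupling at $2\eta$. We therefore introduce two species of spinless fermions, $N_u$ atoms at $\xi_i$ and $N_b$ dimers at $X_j$, with

$$
\mathcal H_\gamma=-\Delta_\xi-\tfrac12\Delta_X+2\gamma\sum_{i,j}\delta(\xi_i-X_j). \tag{8}
$$

For $\gamma=+\infty$ the wave function vanishes at $\xi_i=X_j$. The next two lemmas are proved in the Appendix.

**Lemma 2.** *For each $n$ there is a constant $C_n$ such that*

$$
-C_nK(\psi)\le W(\psi)\le C_n\big[K(\psi)+\|\psi\|\,K(\psi)^{1/2}\big]. \tag{9}
$$

With $\eta_-=\max(-\eta,0)$, this gives

$$
K_\eta\ge\tfrac12K-C_n^2\eta_-^2\qquad\text{for }|\eta|\le1/(4C_n). \tag{10}
$$

**Lemma 3.** *Fix $N\ge M$. Let $L\to\infty$ and $\eta\to0$ with $\eta L\to\gamma\in(-\infty,+\infty]$. Then the $k$-th eigenvalue of $L^2K_\eta$ in a box of length $L$ tends to the $k$-th eigenvalue of $\mathcal H_\gamma$ in the unit box, with $N_u=N-M$ and $N_b=M$.*

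For $M>N$ all these eigenvalues tend to $+\infty$, by (10).

## III. Equation of state

Let $Z(L)=\operatorname{Tr}e^{-G/T}$ in a box of length $L$. Inserting a wall raises all energies, so the pressure is

$$
P=\lim_{L\to\infty}\frac TL\ln Z(L)=\sup_L\frac TL\ln Z(L).
$$

Define $\Phi(a,b,\gamma)$ in the same way from $\mathcal H_\gamma-aN_u-bN_b$ at unit temperature. It is finite, because the inequality preceding (5) gives

$$
\mathcal H_\gamma\ge-\tfrac14\Delta-2\gamma_-^2N_b . \tag{11}
$$

**Theorem.** *Let $T\to0$ and $\eta\to0$ with $\nu_u/T\to a$, $\nu_b/T\to b$ and $\eta/\sqrt T\to\gamma$, where $a,b$ are real and $-\infty<\gamma\le+\infty$. Then*

$$
P/T^{3/2}\to\Phi(a,b,\gamma). \tag{12}
$$

The proof has four steps. The first uses the TBA pressure of the equal-mass gas, which we take as given, as does Ref. [3].

**1. A bound at equal masses.** Write $\Lambda=T\ln(1+e^{-\epsilon/T})\ge0$ for each dressed energy $\epsilon$, and $H=\mu_\uparrow-\mu_\downarrow$. At $\eta=0$ the pressure is $P_0=\int(2\Lambda^b+\Lambda^u)\,dk/2\pi$, where [11]

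$$
\begin{aligned}
\epsilon^b&=2k^2-\nu_b+A_2*\Lambda^b+A_1*\Lambda^u,\\
\epsilon^u&=k^2-\nu_u+A_1*\Lambda^b-\sum_{j\ge1}A_j*\Lambda_j,\\
\epsilon_j&=jH+A_j*\Lambda^u+\sum_{l\ge1}T_{jl}*\Lambda_l .
\end{aligned}
$$

Here $A_j(k)=j/[\pi(j^2+k^2)]$, and the kernels $T_{jl}$ are nonnegative.

Take $\nu_b=2\nu_u=2\nu\ge0$, so that $H=2$, and let $T\le1$. Then $\epsilon_j\ge2j$, and the sum in the second line is at most $T/(e^{2/T}-1)\le T$. Hence $\epsilon^u\ge k^2-\nu-T$ and $\epsilon^b\ge2k^2-2\nu$. In every box, therefore,

$$
\frac TL\ln\operatorname{Tr}e^{-(K-\nu n)/T}\le P_0\le C(T+\nu)^{3/2}. \tag{13}
$$

Letting $T\to0$ and optimizing over $\nu$ gives, for all $n$ and $L$,

$$
K\ge c\,n^3/L^2 . \tag{14}
$$

**2. Inserting a wall without breaking dimers.** Neumann bracketing would cut through dimers and cost their binding energy. We instead let the position of a hard wall depend on the configuration.

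Take an interval $I$ containing $k$ particles. For $s\in I$, let $w(s)$ be the distance from $s$ to the nearest particle or endpoint of $I$. Put

$$
\chi_s=w(s)/\|w\|_{L^2(I)} .
$$

Then $\int_I\chi_s^2\,ds=1$, and $\chi_s\psi$ has a hard wall at $s$.

The particles divide $I$ into gaps $g_0,\dots,g_k$, so

$$
\|w\|^2=\frac1{12}\sum_ig_i^3\ge\frac{|I|^3}{12(k+1)^2}.
$$

Also $w\le\max_ig_i/2$, and the gradient of $w(s)$ in the particle coordinates has length at most 1. Therefore

$$
\chi_s^2\le\frac{3(k+1)}{|I|},\qquad(1+|\eta|)\int_I|\nabla\chi_s|^2ds\le\frac{15(k+1)^2}{|I|^2}. \tag{15}
$$

The second quantity bounds the error in (2).

**3. Stability uniform in $n$.** Let $E(n,L)$ be the lowest eigenvalue of $K_\eta$ with $n$ particles in a box of length $L$. Put $B=1350$. We claim that there are constants $B'$, $C_*$ and $\eta_0$ such that

$$
E(n,L)+C_*\eta_-^2n\ge(Bn^2-B'n)/L^2 \tag{16}
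$$

for all $n$, all $L$ and $|\eta|\le\eta_0$.

By (5), $K_\eta\ge-\Delta/4-2M$. By the Pauli principle and (14), there is a $c_0>0$ such that both $-\Delta/4$ and $K/2$ are at least $c_0n^3/L^2$. Choose $B'$ so that $c_0n^3-2n\ge Bn^2-B'n$ for all $n$. Then (16) holds for $L\le1$. By (10) it also holds for $n\le B'$ and all $L$. These finitely many values of $n$ fix $C_*$ and $\eta_0$.

Suppose (16) holds for all lengths up to $2L/3$, and let $n>B'$. Insert a wall in the middle third of the box. By (15) the error is at most $540n^2/L^2$. The two parts have lengths $L_i\in[L/3,2L/3]$, so

$$
\sum_{i=1,2}\frac{n_i^2}{L_i^2}\ge\frac{n^2}{L_1^2+L_2^2}\ge\frac{9n^2}{5L^2},\qquad\sum_{i=1,2}\frac{n_i}{L_i^2}\le\frac{9n}{L^2}.
$$

Since $\frac95Bn^2-9B'n-540n^2\ge Bn^2-B'n$, the claim holds at $L$. By induction it holds at all lengths.

Letting $L\to\infty$ gives $K_\eta\ge-C_*\eta_-^2n$ on the line. As $K_\eta=(K+K_{2\eta})/2$, we conclude that

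$$
K_\eta\ge\tfrac12K-2C_*\eta_-^2\,n\qquad\text{for all }n\text{ and }|\eta|\le\eta_0/2. \tag{17}
$$

**4. The thermodynamic limit.** Fix $\ell\ge1$ and put $L=\ell/\sqrt T$. In a box of length $JL$, apply step 2 simultaneously in the intervals of length $L/2$ centred at $L,2L,\dots,(J-1)L$. This produces boxes with lengths in $[L/2,3L/2]$ and particle numbers $n_j$. The $j$-th interval contains $k_j\le n_j+n_{j+1}$ particles, so the total error is at most $240\sum_j(n_j+1)^2/L^2$.

Let $G_s$ be the Hamiltonian with walls at $s=(s_1,\dots,s_{J-1})$, minus this error. Let $\chi_s$ now denote the product of the $J-1$ factors. For a normalized eigenvector $\psi$ of $G$, Eq. (2) and Jensen's inequality give

$$
e^{-G(\psi)/T}\le\int ds\,\langle\chi_s\psi|e^{-G_s/T}|\chi_s\psi\rangle .
$$

Sum over $\psi$ and use the first bound in (15), with $k_j+1\le(n_j+1)(n_{j+1}+1)$. The trace then factorizes over the boxes, and

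$$
\frac TL\ln Z(L)\le P\le\sup_{L/2\le L'\le3L/2}\frac T{L'}\ln\widetilde Z(L'), \tag{18}
$$

where

$$
\widetilde Z=\operatorname{Tr}\Big[3(n+1)^2\,e^{240(n+1)^2/\ell^2}\,e^{-G/T}\Big].
$$

Take the limit in the theorem at fixed $\ell$, along any sequence with $L'\sqrt T\to\ell'$. By Lemma 3, the eigenvalues of $K_\eta/T$ tend to those of $\mathcal H_\gamma$ in a box of length $\ell'$. By (14) and (17),

$$
G/T\ge K/4T+c\,n^3/\ell^2-Cn .
$$

By (13), $\operatorname{Tr}e^{-K/8T}\le e^{C\ell}$. Large $n$ and high levels thus contribute uniformly little. Hence $Z$ and $\widetilde Z$ converge to the corresponding traces for $\mathcal H_\gamma$, in which $n=N_u+2N_b$.

Finally let $\ell\to\infty$. The left side of (18) gives $\liminf P/T^{3/2}\ge\Phi$. For the right side, (11) and the Pauli principle show that for each $\varepsilon>0$

$$
\ln[3(n+1)^2]+240(n+1)^2/\ell^2\le\varepsilon(\mathcal H_\gamma+Cn)+C_\varepsilon ,
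$$

with $C$ and $C_\varepsilon$ independent of $\ell$. So $\limsup P/T^{3/2}$ is at most the pressure of $(1-\varepsilon)\mathcal H_\gamma-aN_u-bN_b-\varepsilon Cn$. That pressure is finite and convex in $\varepsilon$ near zero, so it tends to $\Phi$ as $\varepsilon\to0$. ∎

## IV. Quantum criticality

At $\gamma=0$ the two species in (8) decouple:

$$
\Phi(a,b,0)=-\frac1{2\sqrt\pi}\Big[\mathrm{Li}_{3/2}(-e^a)+\sqrt2\,\mathrm{Li}_{3/2}(-e^b)\Big]. \tag{19}
$$

This is the critical pressure of Ref. [3].

Equation (12) keeps the dynamical exponent $z=2$ and the scaling dimension 2 of the chemical potentials. It adds a third relevant variable, $\eta$, of dimension 1. In ordinary units, with $g_{1D}$ the coupling between the two spin states,

$$
\gamma=\eta\sqrt{\frac{\varepsilon_b}{2T}},\qquad g_{\text{atom–dimer}}=\frac\eta2\,|g_{1D}| .
$$

The crossover temperature is thus of order $\eta^2\varepsilon_b$. At fixed $\gamma\ne0$ the imbalance changes the pressure at the leading order $T^{3/2}$, whereas the interaction corrections of Ref. [3] start at order $T^2$.

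Two standard expansions of (8) make the change explicit. First-order perturbation theory in $\gamma$ multiplies $-2\gamma$ by the two free densities. At any degeneracy this gives

$$
\Phi(a,b,\gamma)=\Phi(a,b,0)-\frac\gamma{\sqrt2\,\pi}\,\mathrm{Li}_{1/2}(-e^a)\,\mathrm{Li}_{1/2}(-e^b)+\cdots . \tag{20}
$$

At low fugacity the dependence on $\gamma$ can be kept exactly. The centre of mass of an atom and a dimer contributes $\sqrt3/(2\sqrt\pi)$ per unit length. Their relative Hamiltonian is $-\frac32\partial^2+2\gamma\delta$. The interaction changes its Boltzmann trace by $\frac12(e^{\kappa^2}\operatorname{erfc}\kappa-1)$, where $\kappa=\sqrt{2/3}\,\gamma$. Hence

$$
\Phi(a,b,\gamma)=\Phi(a,b,0)+\frac{\sqrt3}{4\sqrt\pi}\big(e^{\kappa^2}\operatorname{erfc}\kappa-1\big)\,e^{a+b}+\cdots . \tag{21}
$$

The coefficient of $e^{a+b}$ vanishes only at $\gamma=0$. For every other $\gamma$, the critical pressure is not the sum of an atom pressure and a dimer pressure.

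For a heavy majority ($\eta<0$), this coefficient grows as $e^{2\eta^2/3T}$. That is the Boltzmann factor of the trimer of Ref. [5], with binding energy $\eta^2\varepsilon_b/3$.

For a light majority ($\eta>0$), the theorem allows $\eta$ to tend to zero arbitrarily slowly. At fixed $a$ and $b$, therefore,

$$
\lim_{\eta\to0^+}\ \limsup_{T\to0}\ \big|P/T^{3/2}-\Phi(a,b,+\infty)\big|=0 . \tag{22}
$$

The opposite order of limits gives (19). Thus an arbitrarily small imbalance replaces the free mixture by an impenetrable one at low enough temperature.

## V. Signatures in density profiles

The pressure is convex in the chemical potentials. So, wherever $\Phi$ is differentiable, (12) implies

$$
\frac{n_\uparrow-n_\downarrow}{\sqrt T}\to\partial_a\Phi,\qquad\frac{n_\downarrow}{\sqrt T}\to\partial_b\Phi .
$$

The method of Refs. [3,12] locates a critical point as the common intersection of scaled density curves at different temperatures. At the multicritical point this intersection is lost for $\eta\ne0$, because $\gamma$ varies with $T$. By (20), the relative change of $n_\downarrow/\sqrt T$ at $a=b=0$ is $\gamma\,\mathrm{Li}_{-1/2}(-1)/\sqrt\pi$ to first order.

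Equation (20) also amounts to shifting each chemical potential by $2\eta$ times the density of the other species. Use the variables $\tilde\mu=(\mu_\uparrow+\mu_\downarrow)/2\varepsilon_b$ and $h=H/\varepsilon_b$ of Ref. [3]. To first order in the coupling of (8), the F–PP and P–PP scaling functions are displaced by

$$
\delta\tilde\mu_{c3}=\frac\eta{2\pi}\sqrt{h-1},\qquad\delta\tilde\mu_{c4}=\frac{2\eta}\pi\sqrt{1-h}.
$$

The equal-mass interaction shifts are only of order $|h-1|^{3/2}$ [3].

## VI. Conclusion

We have extended the critical equation of state of the 1D attractive Fermi gas to a non-integrable family. The scaling function interpolates between a trimer-forming mixture, the free mixture of Ref. [3] and an impenetrable mixture. The free mixture is a fine-tuned case, produced by the exact atom–dimer resonance at equal masses.

The theorem gives the leading scaling function, with no rate of convergence. It does not cover a heavy majority at $T\ll\eta^2\varepsilon_b$. For general arguments, $\Phi$ is specified by (8) and we have no closed form for it.

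## Appendix: Proof of Lemmas 2 and 3

Here $N$ and $M$ are fixed, and constants may depend on them. Let $z_1\le\dots\le z_n$ be all the positions, and put

$$
\rho=z_n-z_1,\qquad d=\min_j(z_{j+3}-z_j),
$$

with $d=\infty$ for $n\le3$. We treat groups of at most three particles explicitly, and then show that four particles are rarely close.

### A. Groups of at most three particles

If $\psi$ is supported where the particles form separated groups, then $K$ and $W$ are sums over the groups. A group with an excess of down spins has $K\ge2$, and so $|W(\psi)|\le CK(\psi)$ by (5).

The other groups of at most three particles are a set of up spins, a dimer, or a $(2,1)$ group. Give these the weights $\Psi=1$, $e^{-|x-y|}$ and $\Psi_{2,1}$, respectively. With $\psi=\Psi\phi$,

$$
K_\eta(\psi)=\int\Psi^2\big[(1+\eta)|\nabla_x\phi|^2+(1-\eta)|\nabla_y\phi|^2+\eta U\phi^2\big], \tag{A1}
$$

where $U=0$ except for a $(2,1)$ group.

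We now define an average $\bar\phi$ that depends only on atom and dimer positions. For up spins, $\bar\phi=\phi$. For a dimer, average over $x-y$ with weight $\Psi^2$ at fixed centre of mass.

For a $(2,1)$ group, fix the centre of mass and put $r=|q|-p$. By (6), $\Psi$ lies between constant multiples of $\min(p,1)e^{-|r|}$. The signed atom–dimer distance is $R=-2p\operatorname{sgn}q$. Define $\bar\phi(R)$ as follows.

- For $|R|\ge4$, it is the mean of $\phi$ over $0<r<1$ at that $R$.
- For $|R|\le2$, it is the mean of $\phi$ over the cell $1<p<2$, $|q|<3$.
- For $2<|R|<4$, interpolate between these two means with weights linear in $|R|$.

For every group,

$$
\|\bar\phi\|^2\le C\|\psi\|^2,\qquad\|\nabla\bar\phi\|^2+\int\Psi^2(\phi-\bar\phi)^2\le CK(\psi). \tag{A2}
$$

For a dimer this is the Poincaré inequality for an exponential weight. For a $(2,1)$ group with $p>2$, use that inequality on the half-line $r>-p$, where its constant is uniform in $p$. On the strip $p<2$, use the Poincaré inequality for the product weight $p^2e^{-2|q|}$.

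We also have

$$
\int U\Psi^2\big(\phi-\bar\phi|_{R=0}\big)^2\le CK(\psi).
$$

To see this, note that $U\le2/(e^p-1)$. For $p>2$, combine (A2) with $|\bar\phi(R)-\bar\phi(0)|^2\le|R|\int|\partial_R\bar\phi|^2dR$. For $p<2$, use the Hardy inequality $\int_0^2p\,v^2dp\le C\int_0^2p^2(v^2+v'^2)\,dp$.

Together with (7), this yields

$$
\langle U\rangle^{1/2}=\sqrt2\,\big\|\bar\phi|_{R=0}\big\|+O\big(K(\psi)^{1/2}\big). \tag{A3}
$$

By (A1), $|W(\psi)-\langle U\rangle|\le K(\psi)$. The trace inequality

$$
\|v|_{R=0}\|^2\le\|v\|\,\|\partial_Rv\| \tag{A4}
$$

and $U\ge0$ now give (9) for $n\le3$.

For several groups, use the product weight and average in each group in turn. The averages are bounded and act on different variables, so (A2) persists. By (A4), so does (A3), with the trace norm weighted by the marginals of $\Psi^2$ in the other $(2,1)$ groups. These marginals are bounded and tend to 1 as their $|R|\to\infty$.

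### B. Lower bound in the dilute limit

Let $N\ge M$. Identify an atom–dimer configuration $(\xi,X)$ with the particle configuration in which the members of each dimer coincide. Let $\tilde\chi$ denote the restriction of a function $\chi$ to such configurations. Define

$$
(\mathcal J_Lf)(x,y)=L^{-N/2}\sum_If(x_{I^c}/L,\,x_I/L)\prod_je^{-|y_j-x_{I_j}|},
$$

where $I=\{I_1<\dots<I_M\}$ runs over sets of up-spin labels.

The maps $\mathcal J_L$ are uniformly bounded. For bounded continuous $\chi$,

$$
\|\mathcal J_Lf\|\to\|f\|,\qquad\|\chi(\cdot/L)\mathcal J_Lf-\mathcal J_L(\tilde\chi f)\|\to0 .
$$

This is immediate for continuous $f$ of compact support, and extends to all $f$ by density. We write $\psi_L\to f$ if $\|\psi_L-\mathcal J_Lf\|\to0$.

**Claim.** *Let $\eta L\to\gamma$ with $\gamma$ finite, and suppose $K_\eta\ge-C/L^2$. Let $\psi_L$ be normalized and supported in $|z_i|\le CL$, with $L^2K(\psi_L)$ and $L^2\langle(1+d)^{-2}\rangle$ bounded. Then, along a subsequence, $\psi_L\to f$ and*

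$$
\mathcal H_\gamma(f)\le\liminf L^2K_\eta(\psi_L). \tag{A5}
$$

*Proof.* Suppose first that $d\ge\delta L$ on the supports. Breaking a configuration at the gaps larger than $\delta L/4$ then leaves groups of at most three particles. Choose a smooth partition $\chi_\alpha(\cdot/L)$ subordinate to these groupings and symmetric in all $n$ coordinates. Refine it by the spin content of the groups.

By symmetry, the derivative of $\chi_\alpha$ in the internal coordinate of a dimer vanishes where its members coincide. Hence, if $\psi_L\to f$, then $L^2$ times the error in (2) tends to the IMS error of $\mathcal H_\gamma$ for the partition $\tilde\chi_\alpha$. It therefore suffices to treat each piece $\chi_\alpha\psi_L$. By (2) and $K\ge0$, each piece has $K=O(L^{-2})$.

If a piece contains a group with excess down spins, its norm tends to zero and its energy is nonnegative for small $\eta$. For such a piece $\tilde\chi_\alpha=0$.

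For any other piece, (A2) shows that $L^{N/2}\bar\phi(L\,\cdot)$ is bounded in $H^1$ and has bounded support. A subsequence converges in $L^2$ to some $f_\alpha$, which vanishes where two atoms or two dimers meet. By (A2), $\chi_\alpha\psi_L\to f_\alpha$. By (A4) the traces at $R=0$ converge too. So by (A3), $L^2\eta\langle U\rangle$ tends to the contact term of $\mathcal H_\gamma(f_\alpha)$.

For the gradient term in (A1), keep only a compact set of scaled $(\xi,X)$ without collisions and a bounded range of the internal dimer coordinates. There $\Psi$ tends to the product of dimer wave functions, and the scaled $\phi$ tends to $f_\alpha$ in $L^2$. Moreover,

$$
|\nabla\phi|^2\ge|\nabla_\xi\phi|^2+\tfrac12|\nabla_X\phi|^2 .
$$

Lower semicontinuity, followed by exhaustion of the two sets, gives (A5) for the piece. Finally $\psi_L\to f=\sum_\alpha\tilde\chi_\alpha f_\alpha$, and $f_\alpha=\tilde\chi_\alpha f$. Summing over the pieces gives (A5).

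In the general case, first split $\psi_L$ with a partition that varies logarithmically in $d$ between $\delta^2L$ and $\delta L$. By hypothesis, the error in (2) is at most $C/(L\ln\delta)^2$. The part with $d<\delta L$ has squared norm at most $C\delta^2$ and energy at least $-C\delta^2/L^2$. Apply the first case to the other part, and let $\delta\to0$ along a diagonal subsequence. The limits form a Cauchy sequence in $L^2$, and $\mathcal H_\gamma$ is lower semicontinuous. ∎

### C. A Hardy inequality for four particles

We show by induction on $n\ge4$ that

$$
K\ge c\,(1+d)^{-2}. \tag{A6}
$$

This is clear for $M>N$, so let $N\ge M$.

For a positive Lipschitz function $\lambda$ of the configuration, *cutting at scale $\lambda$* means the following partition. Each gap $g$ between neighbours receives a factor $\sin\vartheta(g/\lambda)$ (cut) or $\cos\vartheta(g/\lambda)$ (uncut). The angle $\vartheta$ rises from $0$ to $\pi/2$ on $[1/2,1]$. In each piece, cut gaps exceed $\lambda/2$ and uncut gaps are less than $\lambda$. The error in (2) is at most $C\langle\lambda^{-2}\rangle$.

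*Smaller groups.* Cut at scale $(1+\rho)/2n$. The piece with no cut has $\rho<1$. In any other piece, four consecutive particles either lie in one smaller group or have diameter of order $1+\rho$. The induction hypothesis gives

$$
K+C(1+\rho)^{-2}\ge c\,(1+d)^{-2}. \tag{A7}
$$

It remains to prove $K\ge c(1+\rho)^{-2}$. We work at fixed centre of mass.

*Large $\rho$.* Since $n\ge4$, there are two atoms or two dimers. The half-line Hardy inequality in their separation gives $\mathcal H_0\ge1/(4\rho^2)$.

Fix $A>1$. For large $L$, we have $K\ge1/(5\rho^2)$ on functions supported in $L/A<\rho<L$. Otherwise take a violating sequence, and multiply it by a centre-of-mass function whose width is a large multiple of $L$. By (A7), the Claim applies with $\eta=0$. The limit contradicts $\mathcal H_0\ge1/(4\rho^2)$.

A logarithmic partition into such shells has error at most $C\langle(\rho\ln A)^{-2}\rangle$. Taking $A$ large, and making one further partition at a fixed radius, we obtain for some $\rho_0$

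$$
K+C\,\theta(\rho_0-\rho)\ge c\,(1+\rho)^{-2}. \tag{A8}
$$

*Bounded $\rho$.* We use a null-sequence argument [13]. Suppose $K(\psi_j)\to0$ while $\langle(1+\rho)^{-2}\rangle=1$. By (2) and (5), the $\psi_j$ are locally bounded in $H^1$, so a subsequence converges locally in $L^2$. The limit is nonzero by (A8), and it is a multiple of $\Psi_{N,M}$ by (4). Fatou's lemma then gives

$$
\int\Psi_{N,M}^2(1+\rho)^{-2}<\infty . \tag{A9}
$$

To see that this is false, take $|x_j-y_j|\le1$ for $j\le M$ and all $x_{i+1}-x_i\ge D$, with $D$ large. Restrict the integral (3) as follows. For $i<M$, put $x_i'$ in the middle third of its interval and $y_i'$ within distance 1 of it. For $i\ge M$, put $x_i'$ within distance 1 of $x_{i+1}$.

On this region $S\le n$, and its volume is at least $cD^{M-1}$. The primed configuration is of the same kind, with $D/2$ in place of $D$. By induction,

$$
\Psi_{N,M}\ge c\,D^{\binom M2+\binom{N-M}2}\ge cD .
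$$

Such configurations with $\rho\le CD$ have volume at least $cD$, which contradicts (A9). This proves (A6).

### D. Proof of Lemma 2

Let $n\ge4$ and cut at scale $(1+d)/4$. By (A6), the localization errors of $K$ and $W$ are at most $CK(\psi)$. In particular $\sum_\alpha K(\chi_\alpha\psi)\le CK(\psi)$.

If all groups in a piece have at most three particles, part A applies. Otherwise $d<3(1+d)/4$, that is, $d<3$. Then $\|\chi_\alpha\psi\|^2\le CK(\psi)$ by (A6), and $|W(\chi_\alpha\psi)|\le CK(\psi)$ by (5). Summing over the pieces gives (9). ∎

### E. Proof of Lemma 3

*Upper bound.* Let $f$ be smooth and supported away from the box walls and from atom–atom and dimer–dimer collisions. For $\gamma=\infty$, exclude atom–dimer collisions as well. Such functions are dense in the form domain, and $d>2\delta$ on the support of $f$ for some $\delta>0$.

Use the partition of part B. For each piece without excess down spins, let $\Psi_\alpha$ be its product weight, and put $F_\alpha=L^{-N/2}f(\xi/L,X/L)$. For a dimer, $X$ is its centre of mass. For a $(2,1)$ group, define $\xi$ and $X$ by

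$$
\xi+2X=x_1+x_2+y,\qquad\xi-X=-\tfrac12(q+3p\operatorname{sgn}q).
$$

This pairs $y$ with the nearer up spin. To make the map Lipschitz, replace $\operatorname{sgn}q$ by $2q/p$ in the sector $|q|<p/2$.

Take $\psi_L=\sum_\alpha\chi_\alpha^2\Psi_\alpha F_\alpha$, multiplied by a smooth scaled cutoff. The cutoff equals 1 near the support of $f$ and vanishes outside the box and for $d<\delta L$.

On overlaps, the functions $\Psi_\alpha F_\alpha$ and their gradients agree up to terms exponentially small in $L$. Indeed, if a down spin is at a distance of order $L$ from every up spin, all these functions are exponentially small. Otherwise the pairings agree, and $\Psi_{2,1}$ reduces to a dimer at large $p$. For the same reason, the cutoff and the pieces with excess down spins have exponentially small effects.

Now apply (A1) to each piece. Outside the sectors $|q|<p/2$, $F_\alpha$ does not depend on the internal dimer coordinates, and the gradient term gives the kinetic energy of (8). The sectors have finite weight $\int\Psi^2dp\,dq$, so they contribute at relative order $1/L$. The $U$ term gives the contact energy by (7), and it is exponentially small when $\gamma=\infty$.

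The IMS errors converge as in part B. Hence $\psi_L\to f$ and $L^2K_\eta(\psi_L)\to\mathcal H_\gamma(f)$. The construction is linear on any finite-dimensional space of such $f$, so the min–max principle gives the upper bound.

*Lower bound.* Let $\gamma$ be finite. By the upper bound, (10) and (A6), the first $k$ eigenfunctions satisfy the hypotheses of the Claim. Along a subsequence they converge to orthonormal functions supported in the unit box, and (A5) holds for each linear combination. The min–max principle gives the lower bound.

For $\gamma=\infty$, fix $\gamma'>0$. For large $L$, (9) and (10) give

$$
(1+2C_n\eta)K_\eta\ge K_{\gamma'/L}.
$$

The lower limits of the eigenvalues are therefore at least the eigenvalues of $\mathcal H_{\gamma'}$. These increase to those of $\mathcal H_\infty$ as $\gamma'\to\infty$, by monotone convergence of forms. ∎

## References

[1] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); M. Gaudin, Phys. Lett. A **24**, 55 (1967).

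[2] G. Orso, Phys. Rev. Lett. **98**, 070402 (2007); H. Hu, X.-J. Liu and P. D. Drummond, Phys. Rev. Lett. **98**, 070403 (2007).

[3] X.-W. Guan and T.-L. Ho, arXiv:1010.1301.

[4] X. Yin, X.-W. Guan, S. Chen and M. T. Batchelor, arXiv:1101.2494; Y.-C. Yu and X.-W. Guan, arXiv:1708.07939; S. Cheng, Y.-C. Yu, M. T. Batchelor and X.-W. Guan, arXiv:1708.07784; J.-J. Luo, H. Pu and X.-W. Guan, arXiv:2307.00890.

[5] O. I. Kartavtsev, A. V. Malykh and S. A. Sofianos, JETP **108**, 365 (2009), arXiv:0808.2704. For larger clusters see A. Tononi, J. Givois and D. S. Petrov, arXiv:2205.01018.

[6] S. K. Baur, J. Shumway and E. J. Mueller, arXiv:0902.4653; T. Kristensen and L. Pricoupenko, arXiv:1506.04169.

[7] G. Orso, E. Burovski and T. Jolicoeur, Phys. Rev. Lett. **104**, 065301 (2010); M. Dalmonte *et al.*, Phys. Rev. A **85**, 063608 (2012).

[8] J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183 and arXiv:2509.00536.

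[9] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987). Partitions adapted to cluster centres of mass go back to G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).

[10] G. Barraquand and P. Le Doussal, arXiv:2205.08023.

[11] M. Takahashi, Prog. Theor. Phys. **46**, 1388 (1971); X.-W. Guan, M. T. Batchelor and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).

[12] Q. Zhou and T.-L. Ho, Phys. Rev. Lett. **105**, 245702 (2010).

[13] Y. Pinchover and K. Tintarev, J. Funct. Anal. **230**, 65 (2006).
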